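\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Generic representations for symmetric spaces: a short proof]
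{A short proof of Prasad's theorem on generic representations for symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 22E50; Secondary 20G15}

\begin{abstract}
Let $\theta$ be an involution of a connected quasi-split reductive group $G$ over a finite or non-archimedean local field $k$ of characteristic not 2, and let $K^1$ be the derived group of the identity component of $G^\theta$. Prasad proved that if a generic irreducible representation of $G(k)$ has a nonzero $K^1(k)$-invariant linear form, then $G_{\bar k}$ has a Borel subgroup opposite to its image under $\theta$, and that the latter condition holds exactly when the real group attached to $(G,\theta)$ is quasi-split. We give a short proof of both assertions, valid in every characteristic other than 2. It makes no case distinction among root systems and uses no theorem on moment maps or nilpotent orbits.
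\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be a finite field or a non-archimedean local field, of characteristic different from 2. Let $G$ be a connected reductive $k$-group and $\theta$ an involution of $G$ over $k$, possibly the identity. Put $K=G^\theta$ and $K^1=[K^0,K^0]$, where $K^0$ is the identity component of $K$. A representation of $G(k)$ is \emph{distinguished} by a subgroup if it has a nonzero linear form invariant under that subgroup. A Borel subgroup $B$ is \emph{$\theta$-split} if $B\cap\theta(B)$ is a maximal torus. Over an algebraically closed field, $(G,\theta)$ is \emph{quasi-split} if it has a $\theta$-split Borel subgroup.

Prasad \cite{P1} showed that distinguished generic representations occur only when $(G,\theta)$ is quasi-split over $\bar k$. His proof runs through the classification of root systems three times: for inner involutions (Proposition 8 there), for the signs of certain imaginary roots (Lemma 5), and for the comparison of different fields (Proposition 9).

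In characteristic 0, Sakellaridis gave a uniform argument in the appendix to \cite{P1}. It applies to arbitrary $G$-varieties and rests on Knop's theorem \cite{Knop} on the image of the moment map. Gourevitch and Sayag \cite{GS} developed this approach further, again in characteristic 0. For a symmetric space it amounts to the criterion that $(G,\theta)$ is quasi-split if and only if $-\theta$ fixes a regular element of the Lie algebra. That criterion comes from the theory of Kostant and Rallis \cite{KR}, extended to good characteristic by Levy \cite{Levy}; see \cite[\S1.2]{Leslie}. The proof given here needs none of these results.

To state the theorem we must compare involutions over different fields. Put $R=\Z[1/2]$. Let $\bG$ be the split reductive group scheme over $R$ with a given based root datum, pinned by $(\bB,\bT,\{x_\alpha\}_{\alpha\in\Delta})$. Let $\sigma$ be an involution of the based root datum, and $\epsilon:\Delta\to\{\pm1\}$ a $\sigma$-invariant function. By the isomorphism theorem \cite[\S6.1]{Conrad}, there is a unique involution $\theta_{\sigma,\epsilon}$ of $\bG$ which acts on $\bT$ through $\sigma$ and satisfies
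\begin{equation}\label{normal}
\theta_{\sigma,\epsilon}(x_\alpha(c))=x_{\sigma\alpha}(\epsilon(\alpha)c)\qquad(\alpha\in\Delta).
\end{equation}
As recalled in Section \ref{gen}, $(G_{\bar k},\theta)$ is the fibre over $\bar k$ of some $(\bG,\theta_{\sigma,\epsilon})$. The complex pair $(G',\theta')$ attached to it in \cite[Proposition 1 and \S6]{P1} is the fibre over $\C$. Our proof works for every such choice of $(\sigma,\epsilon)$. We write $G'_{\theta'}$ for the real form of $G'$ whose Cartan involution is $\theta'$.

\begin{proposition}\label{fields}
Let $\theta$ be an involution of $\bG$ over $R$ with $\theta(\bT)=\bT$. The following are equivalent.
\begin{enumerate}
\item[(a)] $(\bG_E,\theta)$ is quasi-split for some algebraically closed field $E$ of characteristic not 2.
\item[(b)] $(\bG_E,\theta)$ is quasi-split for every such $E$.
\item[(c)] The real form of $\bG_\C$ with Cartan involution $\theta$ is quasi-split over $\R$.
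\end{enumerate}
\end{proposition}

We can now state the result, which is Theorem 1 of \cite{P1}.

\begin{thm}[Prasad]\label{main}
Let $k$, $G$, $\theta$ and $K^1$ be as above, with $G$ quasi-split over $k$. The following two conditions are equivalent, and they hold if $G(k)$ has an irreducible admissible generic representation distinguished by $K^1(k)$.
\begin{enumerate}
\item $(G,\theta)$ is quasi-split over $\bar k$.
\item The real group $G'_{\theta'}$ is quasi-split over $\R$.
\end{enumerate}
\end{thm}

Here is the course of the proof. A distinguished generic representation yields a Borel subgroup whose simple roots satisfy an elementary condition (Section \ref{whit}). If $\delta$ is the sum of the positive coroots, this condition makes the cocharacter $\delta-\theta\delta$ dominant. On its centralizer $L$, the involution is $\theta_{\sigma,\epsilon}$ with $\epsilon\equiv-1$. Proposition \ref{fields} then lets us move $L$ to $\C$, where $\theta$ negates the regular semisimple element $e+f$ of the principal $\mathfrak{sl}_2$. This gives a $\theta$-split Borel subgroup (Section \ref{geom}). Proposition \ref{fields} itself follows from one $2\times2$ matrix identity over $R$ (Section \ref{transfer}).

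Two changes from \cite{P1} remove the case analysis. First, \cite{P1} descends to the centralizer of the $\theta$-split part of a maximal torus. The simple roots of that group need not be simple in $G$, so their signs must be computed. We descend to a \emph{standard} Levi subgroup, where there is nothing to compute. Second, we prove Proposition \ref{fields} directly and use it inside the main argument, so small characteristics need no separate treatment. In addition, a Baire category argument replaces the constructibility theorem of \cite{BZ}, and square roots in unipotent groups replace \cite[Lemma 4]{P1}.

\begin{remark}
Most ingredients have earlier sources. The passage to unipotent orbits and the condition on simple roots come from \cite[\S\S3, 5]{P1}. The principal $\SL_2$ is Kostant's \cite{Ko}. It is used in the first case of \cite[Proposition 8]{P1}, for inner involutions in zero or large characteristic. For a $\theta$-stable Borel subgroup, Theorem \ref{geometric} below is in \cite[\S\S6, 7]{Sp2} and, over $\C$, in \cite[Proposition 6.24]{AV}. Our Levi subgroup is the analogue of the one attached to a relevant Bruhat cell in the proof of uniqueness of Whittaker models \cite{Sh}. Cayley transforms and the lemmas of Section \ref{gen} are standard, cf. \cite{Sp1,HW}. Much finer results on symmetric pairs over $\Z[1/2]$ are in \cite{BS,Ha}. The Baire argument may well be folklore. What we offer is the short route through these ideas.
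\end{remark}

\section{Generalities on groups with involution}\label{gen}

In this section $k$ is any field of characteristic not 2. We use two basic facts: $K^0$ is reductive \cite[\S8]{St}, and the Lie algebra of $K$ is $\fk=\fg^\theta$ \cite[9.1]{Bo}.

Squaring is an automorphism of the underlying variety of a smooth unipotent $k$-group. Indeed, its inverse $v\mapsto v^{1/2}$ is $\exp(\frac12\log v)$ in characteristic 0, and is $v^{(q+1)/2}$ in positive characteristic, where $q$ is the exponent of the group. Square roots commute with automorphisms and with inversion.

\begin{lemma}\label{roots}
Let $V$ be a smooth connected $\theta$-stable unipotent $k$-subgroup of $G$. Every $v\in V(k)$ can be written $v=su$ with $s,u\in V(k)$, $\theta(s)=s^{-1}$ and $u\in K^1(k)$.
\end{lemma}

\begin{proof}
Put $s=(v\theta(v)^{-1})^{1/2}$ and $u=s^{-1}v$. Then $\theta(s)=s^{-1}$ and $\theta(u)=s\theta(v)=s\cdot s^{-2}v=u$. The morphism $v\mapsto u$ maps the connected variety $V$ into $K$ and sends $1$ to $1$, so $u\in K^0$. As $u$ is unipotent and $K^0/K^1$ is a torus, $u\in K^1$.
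\end{proof}

\begin{lemma}\label{torus}
Let $B$ be a Borel $k$-subgroup of $G$ with unipotent radical $U$. Then $V=U\cap\theta(U)$ is smooth and connected, and $B$ contains a $\theta$-stable maximal $k$-torus.
\end{lemma}

\begin{proof}
The group $B\cap\theta(B)$ contains a maximal $k$-torus $T_1$ of $G$ \cite[20.7]{Bo}. Hence it equals $T_1\ltimes V$, and $V$ is a product of root groups. By \cite[19.2]{Bo}, $\theta(T_1)=vT_1v^{-1}$ with $v\in V(k)$. Then $\theta(v)v$ normalizes $T_1$ and lies in $U$, so $\theta(v)=v^{-1}$. With $s=v^{1/2}$ we get $\theta(sT_1s^{-1})=s^{-1}vT_1v^{-1}s=sT_1s^{-1}$.
\end{proof}

For the rest of the section the field is algebraically closed.

\begin{lemma}\label{open}
Let $B$ be a Borel subgroup with $\fg=\fk+\fb$. Then $(G,\theta)$ is quasi-split if and only if $B$ is $\theta$-split.
\end{lemma}

\begin{proof}
The $K$-orbit of $B$ is open in the flag variety. The $\theta$-split Borel subgroups also form a $K$-stable open set, since opposition is an open condition on pairs. The flag variety is irreducible, so this set, if nonempty, meets the orbit of $B$ and therefore contains $B$.
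\end{proof}

Finally, we recall the normal form \eqref{normal}. Every involution preserves some pair $T\subset B$ \cite[Theorem 7.5]{St}. Given such a pair, let $\sigma$ be the induced involution of the based root datum. If $\sigma$ fixes the simple root $\alpha$, then $\theta$ acts on the root group $U_\alpha$ by a sign $\epsilon(\alpha)$. If $\sigma\alpha\neq\alpha$, choose a parametrization $x_\alpha$ of $U_\alpha$ and \emph{either} sign $\epsilon(\alpha)=\epsilon(\sigma\alpha)$, and define $x_{\sigma\alpha}(c)=\theta(x_\alpha(\epsilon(\alpha)c))$. The resulting pinning identifies $(G,\theta)$ with a fibre of $(\bG,\theta_{\sigma,\epsilon})$.

\section{Whittaker model}\label{whit}

Now $k$ is again finite or non-archimedean local, and $G$ is quasi-split over $k$. Let $B=TU$ be a Borel $k$-subgroup, with $T$ a maximal $k$-torus, and let $\Delta$ be the set of simple roots over $\bar k$. Let $U'=[U,U]$, the product of the root groups of the non-simple positive roots. For a Galois orbit $O\subset\Delta$, let $U_O$ be the $k$-group generated by the $U_\alpha$ with $\alpha\in O$. These are the root groups of the simple relative roots.

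A smooth character $\psi$ of $U(k)$ is \emph{non-degenerate} if it is trivial on $U'(k)$ and nontrivial on every $U_O(k)$. This does not depend on $T$, since the possible $T$ are conjugate under $U(k)$. A representation $\pi$ is \emph{generic} if its twisted Jacquet module $\pi_{U,\psi}$ is nonzero for some such $\psi$.

The next fact is well known and has nothing to do with $\theta$. It is needed in \cite{P1} as well, where Proposition 3 assumes that the contragredient $\pi^\vee$ is generic. Since the reference \cite[Lemma 2]{P2} is limited to characteristic 0, we include a proof.

\begin{lemma}\label{dual}
If $\pi$ is irreducible, admissible and generic, then so is $\pi^\vee$.
\end{lemma}

\begin{proof}
We show that $\dim\pi_{U,\psi}=\dim(\pi^\vee)_{U,\psi^{-1}}$ for all $\pi$ of finite length. For unitary $\pi$ this follows by complex conjugation, which settles the case of finite $k$. For local $k$ we use three standard facts (for the first two, see also \cite{MT}).
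\begin{enumerate}
\item[(i)] Both dimensions are finite \cite{Sh}, and they are additive in exact sequences.
\item[(ii)] For a parabolic subgroup $P\supset B$ with Levi factor $M\supset T$, we have $\dim(\mathrm{Ind}_P^G\tau)_{U,\psi}=\dim\tau_{U\cap M,\psi_M}$, with $\psi_M$ independent of $\tau$ \cite{Ro,CS}.
\item[(iii)] By the Langlands classification \cite[Chapter XI, \S2]{BW}, the Grothendieck group is spanned by the normalized inductions $\mathrm{Ind}_P^G(\tau\otimes\chi)$, with $\tau$ tempered and $\chi$ an unramified character.
\end{enumerate}
By (i), it suffices to treat the representations in (iii). By (ii), neither dimension depends on $\chi$, and for $\chi=1$ the representation is unitary.
\end{proof}

\begin{proposition}\label{orbit}
Suppose that $G(k)$ has an irreducible admissible generic representation $\pi$ distinguished by $H=K^1(k)$. Then there are a Borel $k$-subgroup, with unipotent radical $U$, and a non-degenerate character of $U(k)$ which is trivial on $U(k)\cap H$.
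\end{proposition}

\begin{proof}
Let $X=H\backslash G(k)$, and let $\Sc(X)$ be the space of locally constant compactly supported functions on $X$. Both groups are unimodular, so $\pi^\vee$ is a quotient of $\Sc(X)$ by Frobenius reciprocity. Lemma \ref{dual} therefore gives a nonzero linear form $D$ on $\Sc(X)$ which transforms under $U(k)$ by a non-degenerate character $\psi$. It suffices to show that $\psi$ is trivial on the stabilizer in $U(k)$ of some point $Hg$, for we may then conjugate $(B,\psi)$ by $g$.

Suppose there is no such point. Write $U(k)$ as an increasing union of compact open subgroups $U_n$, and put
\[
X_n=\{x\in X: xu=x\text{ for some }u\in U_n\text{ with }\psi(u)\neq1\}.
\]
These sets cover $X$. Each $X_n$ is $U_n$-stable, and is closed because $U_n\setminus\ker\psi$ is compact. The support $S$ of $D$ is nonempty, closed and $U(k)$-stable. By Baire's theorem, there are $n$ and an open set $\Omega\subset X$ with $\emptyset\neq\Omega\cap S\subset X_n$. Choose $f$ supported in $\Omega$ with $D(f)\neq0$. Give $U_n$ volume 1, and put
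\[
F(x)=\int_{U_n}f(xu)\psi(u)^{-1}\,du .
\]
Then $D(F)=D(f)\neq0$. But $F$ vanishes on $X_n$, because $F(xu)=\psi(u)F(x)$ for $u\in U_n$. It also vanishes on $S\setminus X_n$, because this set is $U_n$-stable and disjoint from $\Omega$. So the support of the locally constant function $F$ misses $S$, and $D(F)=0$. This is a contradiction.
\end{proof}

\begin{definition}
Let $B$ be a Borel subgroup containing a $\theta$-stable maximal torus $T$. The pair $(B,T)$ has \emph{property $[W]$} if, for every simple root $\alpha$ with $\theta\alpha>0$, the root $\theta\alpha$ is simple and $U_\alpha\not\subset K$.
\end{definition}

\begin{proposition}\label{W}
Let $B=TU$ be a Borel $k$-subgroup, with $T$ a $\theta$-stable maximal $k$-torus. If a non-degenerate character $\psi$ of $U(k)$ is trivial on $U(k)\cap K^1(k)$, then $(B,T)$ has property $[W]$ over $\bar k$.
\end{proposition}

\begin{proof}
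Let $\alpha$ be a simple root with $\theta\alpha>0$, and let $O$ be its Galois orbit. The Galois action commutes with $\theta$ and preserves $\Delta$, so $U_O\subset V=U\cap\theta(U)$. Choose $v\in U_O(k)$ with $\psi(v)\neq1$, and write $v=su$ as in Lemma \ref{roots}. Then $\psi(u)=1$ and $\theta(v)=s^{-1}u$, so
\[
\psi(\theta(v))=\psi(v)^{-1}\neq1 .
\]
If $\theta\alpha$ were not simple, no root in $\theta(O)$ would be simple. Then $\theta(v)$ would lie in $U'(k)$, where $\psi$ is trivial. If $U_\alpha\subset K$, then $U_O\subset K$ by Galois conjugation. Then $\theta(v)=v$, so $s=1$ and $\psi(v)=1$. Both cases are impossible.
\end{proof}

\section{The main theorem}\label{geom}

\begin{thm}\label{geometric}
Let $\theta$ be an involution of a connected reductive group $G$ over an algebraically closed field of characteristic not 2. If some pair $(B,T)$ has property $[W]$, then $(G,\theta)$ is quasi-split.
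\end{thm}

\begin{proof}
\emph{Reduction to a Levi subgroup.} Let $\delta$ be the sum of the positive coroots, so that $\langle\beta,\delta\rangle=2\,\mathrm{ht}(\beta)$ for every root $\beta$, where $\mathrm{ht}$ is the height. Put $\lambda=\delta-\theta\delta$. For a simple root $\alpha$,
\[
\langle\alpha,\lambda\rangle=2-2\,\mathrm{ht}(\theta\alpha).
\]
This is zero if $\theta\alpha$ is simple and positive if $\theta\alpha<0$. By $[W]$ there is no other case. So $\lambda$ is dominant, and its centralizer $L$ is the standard Levi subgroup with simple roots $I=\{\alpha\in\Delta:\theta\alpha\in\Delta\}$.

Let $N^\pm$ be generated by the $U_\beta$ with $\pm\langle\beta,\lambda\rangle>0$. Since $\theta\lambda=-\lambda$, the involution preserves $L$ and exchanges $N^+$ with $N^-$. If $B_1$ is a $\theta$-split Borel subgroup of $L$, then the Borel subgroup $B_1N^+$ of $G$ is opposite to its image $\theta(B_1)N^-$. It therefore suffices to show that $(L,\theta)$ is quasi-split.

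Now $\theta$ permutes $I$, so it preserves the pair $T\subset B\cap L$. By $[W]$, it acts by $-1$ on $U_\alpha$ for every $\alpha\in I$ that it fixes. Thus $(L,\theta)$ has the normal form \eqref{normal} with $\epsilon\equiv-1$. By Proposition \ref{fields}, applied to the root datum of $L$, we may assume that the field is $\C$.

\emph{The principal $\mathfrak{sl}_2$.} We now have root vectors $X_\alpha$, $\alpha\in I$, with $\theta X_\alpha=-X_{\theta\alpha}$. Let $H_\alpha$ be the coroot of $\alpha$, and choose $Y_\alpha\in\fg_{-\alpha}$ with $[X_\alpha,Y_\alpha]=H_\alpha$. Applying $\theta$ to this equation gives $\theta Y_\alpha=-Y_{\theta\alpha}$. Write the sum of the positive coroots of $L$ as $h=\sum_{\alpha\in I}c_\alpha H_\alpha$. Then $c_{\theta\alpha}=c_\alpha$, and $\alpha(h)=2$ for all $\alpha\in I$. Put
\[
e=\sum_{\alpha\in I}X_\alpha,\qquad f=\sum_{\alpha\in I}c_\alpha Y_\alpha,\qquad z=e+f.
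\]
Then $[h,e]=2e$, $[h,f]=-2f$, $[e,f]=h$ and $\theta z=-z$.

The matrices $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ are conjugate under $\SL_2(\C)$, so $z$ is conjugate to $h$ under $L$. Hence the eigenspaces of $\operatorname{ad}z$ on $\operatorname{Lie}L$ with eigenvalue $\geq0$ span a Borel subalgebra, and those with eigenvalue $\leq0$ span an opposite one. Since $\theta z=-z$, the involution exchanges the two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Conditions (1) and (2) are equivalent by Proposition \ref{fields}. Given a generic representation distinguished by $K^1(k)$, choose a Borel subgroup $B$ as in Proposition \ref{orbit}, and a torus $T\subset B$ as in Lemma \ref{torus}. The pair $(B,T)$ has property $[W]$ by Proposition \ref{W}, so (1) holds by Theorem \ref{geometric}.
\end{proof}

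\begin{example}
Let $G=\GL_n$, let $\theta$ be conjugation by $\diag(1,-1,1,\dots)$, and let $B$ be upper triangular. Here $L=G$, and $z$ is the tridiagonal matrix with entries $1$ above the diagonal and $i(n-i)$, $1\leq i<n$, below it. Its eigenvalues are $n-1,n-3,\dots,1-n$. They are not distinct modulo a prime $p<n$, which is why we pass to $\C$ before using $z$.
\end{example}

\section{Proof of Proposition \ref{fields}}\label{transfer}

\emph{Equivalence of (a) and (b).} Replacing $\theta$ by a conjugate under $\bG(R)$ changes neither condition. Among the conjugates that preserve $\bT$, choose one whose $(-1)$-eigenspace on $X^*(\bT)\otimes\Q$ has the largest dimension, and call it $\theta$ again.

We claim that if $\theta$ fixes a root $\alpha$, then it acts trivially on $\fg_\alpha$. Otherwise it acts by $-1$ on this free $R$-module of rank one. It then acts by $-1$ on $\fg_{-\alpha}$ too, since it fixes the coroot. So the homomorphism $\varphi:\SL_2\to\bG$ attached to $\alpha$ satisfies $\theta(\varphi(g))=\varphi(dgd)$, where $d=\diag(1,-1)$. We have
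\[
g=\begin{pmatrix}1&-1/2\\1&1/2\end{pmatrix}\in\SL_2(R),\qquad
g^{-1}dgd=\begin{pmatrix}0&1/2\\-2&0\end{pmatrix}.
\]
Put $c=\varphi(g)$. Then $c^{-1}\theta(c)$ normalizes $\bT$ and represents the reflection $s_\alpha$. Hence the conjugate
\[
\Int(c)^{-1}\circ\theta\circ\Int(c)=\Int(c^{-1}\theta(c))\circ\theta
\]
preserves $\bT$ and acts on characters by $s_\alpha\theta$. The $(-1)$-eigenspace of $\theta$ is orthogonal to $\alpha^\vee$, so $s_\alpha\theta$ acts by $-1$ both on that space and on $\alpha$. This contradicts maximality and proves the claim.

Choose a cocharacter $\nu$ with $\langle\beta-\theta\beta,\nu\rangle\neq0$ for all roots $\beta\neq\theta\beta$. Choose a positive system containing every root for which this number is positive. Then $\theta$ reverses the sign of every root that it does not fix. Let $B$ be the corresponding Borel subgroup of $\bG_E$.

Let $\beta$ be a negative root and $X\in\fg_\beta$. If $\theta\beta=\beta$, then $X\in\fk$ by the claim. Otherwise $\theta\beta>0$, and $X=(X+\theta X)-\theta X$ lies in $\fk+\fb$. Thus $\fg=\fk+\fb$ over $E$. By Lemma \ref{open}, $(\bG_E,\theta)$ is quasi-split if and only if $B$ is $\theta$-split, that is, if and only if $\theta$ fixes no root. The last condition does not involve $E$.

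\medskip
\emph{Equivalence with (c).} This is classical, and also follows from Lemma \ref{open}. Take $E=\C$. Let $\fg=\fk\oplus\fa\oplus\fn$ be the complexified Iwasawa decomposition of the real form, and let $\fm$ be the centralizer of $\fa$ in $\fk$. Then $\fm\oplus\fa\oplus\fn$ is the complexification of a minimal parabolic subalgebra, and $\theta\fn$ is the opposite nilradical \cite[Chapters VI, VII]{Knapp}. So the real form is quasi-split exactly when $\fm$ is abelian.

Let $\fb_\fm$ be a Borel subalgebra of $\fm$, and put $\fb=\fb_\fm\oplus\fa\oplus\fn$. Then $\fg=\fk+\fb$ and $\fb\cap\theta\fb=\fb_\fm\oplus\fa$. By Lemma \ref{open}, $(\bG_\C,\theta)$ is also quasi-split exactly when $\fm$ is abelian. \qed

\end{document}
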